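\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Long exact sequences coming from triangles]
{Recognizing long exact sequences coming from triangles is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Der}[1]{\mathbf{D}^b({#1})}
\newcommand{\wt}[1]{\langle {#1} \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}
\begin{abstract}
No algorithm decides whether an exact sequence of eight finitely generated
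modules over a polynomial ring in five variables is the cohomology of a
triangle in the derived category. For shorter sequences, or in at most three
variables, the question is one of linear algebra, and in four variables it is
equivalent to Hilbert's tenth problem over the ground field. In every length,
the conditions of Neeman and \v S\v tov\'\i\v cek, imposed simultaneously,
characterize the direct summands of such cohomology sequences.
\end{abstract}

\maketitle

% -----------------------------------------------------------------------------
\section{Introduction and preliminaries}

Fix an abelian category $\A$ and an exact sequence
$$
\epsilon: \quad 0 \to A_1 \longrightarrow A_2 \longrightarrow \dots
\longrightarrow A_n \to 0
$$
in $\A$. We say that $\epsilon$ \emph{comes from a triangle} if, extended by
zeros, it is isomorphic to the cohomology sequence of a triangle in $\Der\A$.
This paper is concerned with the following problem.

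\begin{question}
Is there an effective criterion, valid in every length, for $\epsilon$ to come
from a triangle?
\end{question}

Let $K_i$ be the image of $A_i \to A_{i+1}$, and let
$\alpha_i \in \Ext^1(K_{i+1},K_i)$ be the class of
$0 \to K_i \to A_{i+1} \to K_{i+1} \to 0$. Neeman~\cite{N} showed that the
products $\alpha_i\alpha_{i+1}\alpha_{i+2}$ vanish if $\epsilon$ comes from a
triangle, and that for $n=5$ nothing more is needed. The case $n=6$, which is
that of the snake lemma, was raised by Deligne and settled by
\v S\v tov\'\i\v cek~\cite{S}. There the criterion is that the Toda bracket
$\langle \alpha_1, \alpha_2\alpha_3, \alpha_4 \rangle$ contains zero.

We show that this pattern continues for exactly one more step. For $n=7$ it
suffices to satisfy the conditions above with a common choice of homotopies.
For $n=8$ the problem encodes arbitrary systems of polynomial equations,
already for modules over a polynomial ring. Thus the answer to the Question is
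negative, and we determine the lengths and the numbers of variables for which
this happens. The known conditions keep a precise meaning in every length: they
detect the direct summands of sequences coming from triangles.

\smallskip

Several of the ideas have precedents. That a first obstruction detects direct
summands of realizable objects is a theorem of Benson, Krause and
Schwede~\cite{BKS} for modules over the cohomology of a dg algebra, and
Theorem~\ref{thm:linear} is modelled on it. Its proof uses twisted complexes
as in~\cite{BK}, and it is related to the description of triangles by matrix
factorizations of $z^3$ in~\cite{DK}. Lemma~\ref{lem:encode} exploits the
wildness of invariant subspaces of nilpotent operators, for which
see~\cite{RS}. Hilbert's tenth problem was reduced to an extension problem in
homotopy theory in~\cite{CKMVW}.

Our setting is narrower than that of~\cite{S}, where more general t-structures
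are allowed. Apart from Corollary~\ref{cor:spectra}, we work in $\Der\A$
itself, and from now on $\A$ has enough projectives. We index sequences by
$\Z$ and allow zero terms. Changing the signs of some maps in $\epsilon$ does
not change its isomorphism class.

\smallskip

To state the results we need one definition. Choose projective resolutions
$(Q_i,d)$ of the $K_i$, concentrated in degrees $\le 0$ and almost all zero,
and put $Q = \bigoplus_i Q_i$. An \emph{operator of type $(r,q)$} is a family
of morphisms $Q_i^p \to Q_{i-r}^{p+q}$. For instance, $d$ has type $(0,1)$.

\begin{defn} \label{defn:linear}
A \emph{resolution} of $\epsilon$ is a triple $(Q,d,a)$, where $(Q,d)$ is as
above and $a$ is an operator of type $(1,1)$ such that $ad = da$ and each
composition $Q_{i+1}^{-1} \to Q_i^0 \to K_i$ represents $\alpha_i$. The
\emph{linear conditions} hold if there are operators $h$ and $g$, of types
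$(3,2)$ and $(4,2)$, with
\begin{equation} \label{eq:L} \tag{L}
dh + hd = a^3, \qquad dg - gd = ah - ha.
\end{equation}
\end{defn}

Resolutions exist by the comparison theorem, and a resolution determines
$\epsilon$ up to isomorphism. The first equation in~\eqref{eq:L} is solvable
if and only if Neeman's products vanish. Given a solution $h$, the components
of $ah-ha$ represent, up to sign, elements of the brackets
$\langle \alpha_i, \alpha_{i+1}\alpha_{i+2}, \alpha_{i+3} \rangle$. The second
equation asks that these elements be zero. So \eqref{eq:L} is the condition
of~\cite{N} for $n=5$ and that of~\cite{S} for $n=6$.

% -----------------------------------------------------------------------------
\section{The main results}

By \emph{Hilbert's tenth problem over $k$} we mean the problem of deciding
whether a finite system of polynomial equations with coefficients in $k$ has a
solution in $k$. Modules and their homomorphisms are given by matrices.

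\begin{thm} \label{thm:main}
Let $k$ be a computable field and $R = k[x_1,\dots,x_m]$. Consider the problem
of deciding whether an exact sequence of $n$ finitely generated $R$-modules
comes from a triangle.
\begin{enumerate}
\item If $n \le 7$ or $m \le 3$, the problem is decidable.
\item If $n \ge 8$ and $m = 4$, the problem and Hilbert's tenth problem over
$k$ can be reduced to each other by algorithms.
\item If $n \ge 8$ and $m \ge 5$, the problem is undecidable.
\end{enumerate}
\end{thm}

The negative statements come from the following theorem.

\begin{thm} \label{thm:universal}
Let $k$ be a commutative ring and $\Sigma$ a finite system of polynomial
equations over $k$. One can construct from $\Sigma$ an exact sequence
$\epsilon_\Sigma$ of eight finitely presented modules over $k[x,s_1,s_2,s_3]$,
all free over $k$, with the following property. For every commutative
$k$-algebra $k'$, the sequence $\epsilon_\Sigma \otimes_k k'$ of
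$k'[x,s_1,s_2,s_3]$-modules comes from a triangle if and only if $\Sigma$ has
a solution in $k'$.
\end{thm}

The positive statements rest on a result valid in all lengths.

\begin{thm} \label{thm:linear}
For any $\epsilon$ and any resolution of it, the following are equivalent:
\begin{enumerate}
\item $\epsilon$ is a direct summand of a sequence coming from a triangle.
\item The linear conditions hold.
\end{enumerate}
If $n \le 7$, or if all $K_i$ have projective dimension at most $3$, then
these conditions hold if and only if $\epsilon$ itself comes from a triangle.
\end{thm}

\begin{rem}
For a noetherian ring it is immaterial whether $\A$ consists of all modules or
of the finitely generated ones, since the bounded derived category of the
latter is equivalent to that of bounded complexes with finitely generated
cohomology.

If $k$ is finite or algebraically closed, Hilbert's tenth problem over $k$ is
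decidable. Then the problem in Theorem~\ref{thm:main} is undecidable precisely
when $n \ge 8$ and $m \ge 5$. Over $\Z$, four variables already give
undecidability, by Theorem~\ref{thm:universal} and Matiyasevich's
theorem~\cite{M}.
\end{rem}

% -----------------------------------------------------------------------------
\section{The linear conditions}

We first complete \eqref{eq:L} to a system of equations which is necessary and
sufficient.

\begin{prop} \label{prop:cusp}
Let $(Q,d,a)$ be a resolution of $\epsilon$. Then $\epsilon$ comes from a
triangle if and only if there are operators $h_j$ of type $(3j,j+1)$ and $g_j$
of type $(3j+1,j+1)$, for $j \ge 1$, such that
$$ D = d + h_1 + h_2 + \cdots, \qquad G = a + g_1 + g_2 + \cdots $$
satisfy
\begin{equation} \label{eq:cusp} \tag{$*$}
DG = GD, \qquad D^2 = G^3.
\end{equation}
\end{prop}

\begin{proof}
Give $Q_i^p$ the weight $i+3p$, and let $Q\wt w$ be the part of $Q$ of weight
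$w$. Then $D$ raises weights by $3$ and $G$ raises them by $2$.

\smallskip

\emph{Sufficiency.} For $r,\nu \in \Z$ put
$X_r^\nu = Q\wt{3\nu+r} \oplus Q\wt{3\nu+r+1}$, and define
\begin{gather*}
\partial(u,v) = (Du+Gv,\, -G^2u-Dv), \\
\sigma(u,v) = (v,Gu), \qquad \tau(u,v) = (0,u).
\end{gather*}
Using~\eqref{eq:cusp} one computes
$$
\partial^2 = 0, \qquad \partial\sigma = -\sigma\partial, \qquad
\partial\tau + \tau\partial = \sigma^2, \qquad \sigma\tau + \tau\sigma = 1.
$$
Give $X_r$ the differential $(-1)^r\partial$. Then $X_{r+3} = X_r[1]$, and
$\sigma: X_r \to X_{r+1}$ is a chain map.

We claim that
$$
\Delta(D,G): \quad X_0 \overset{\sigma}\longrightarrow X_1
\overset{\sigma}\longrightarrow X_2 \overset{\sigma}\longrightarrow X_0[1]
$$
is a triangle. The cone of $X_0 \to X_1$ has the differential
$(y,z) \mapsto (-\partial y, \sigma y - \partial z)$. The formula
$\psi(y,z) = \tau y + \sigma z$ defines a chain map from the cone to $X_2$
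which restricts to $\sigma$ on $X_1$. The homotopy $(y,z) \mapsto \tau z$
connects $\sigma\psi$ with the projection $(y,z) \mapsto y$. For $y = (u',v')$
and $z = (u,v)$ we have $\psi(y,z) = (v,u'+Gu)$. Hence $\psi$ is surjective,
and its kernel has coordinates $(v',u)$. The component of the differential from
the coordinate $v'$ to the coordinate $u$ is the identity, so this kernel is
contractible. This proves the claim.

It remains to compute cohomology. For $i \equiv r+1 \pmod 3$, let
$P_i \subseteq X_r$ be the sum of $Q_{i-1}$ in the first coordinate and $Q_i$
in the second. As a graded object, $X_r$ is the sum of these $P_i$, and
$\partial$ maps $P_i$ into $\bigoplus_{i' \le i} P_{i'}$. The induced
differential on $P_i$ is
$$ (u,v) \longmapsto \pm(du+av,\,-dv). $$
Thus $P_i$ is a projective resolution of $A_i$, shifted so that its cohomology
lies in degree $\nu = (i-1-r)/3$. These degrees increase with $i$, so
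$H^\nu(X_r) = A_i$. Similarly, $\sigma$ maps $P_i$ into
$\bigoplus_{i' \le i+1} P_{i'}$, and its component $P_i \to P_{i+1}$ is
$(u,v) \mapsto (v,0)$. It therefore induces $A_i \to K_i \to A_{i+1}$, and the
cohomology of $\Delta(D,G)$ is $\epsilon$.

\smallskip

\emph{Necessity.} Write a triangle with cohomology $\epsilon$ as a sequence of
morphisms $Y_r \to Y_{r+1}$, where $Y_{r+3} = Y_r[1]$ and $H^0(Y_r) = A_{r+1}$.
We show that it is isomorphic to some $\Delta(D,G)$ by an isomorphism inducing
the identity on every $K_i$. We use induction on the number of non-zero $Q_i$,
the case $Q=0$ being trivial.

Let $t$ be the largest index with $Q_t \ne 0$. Then $Y_t$ has no cohomology in
positive degrees and $H^0(Y_t) = K_t$. Apply the octahedral axiom to
$Y_{t-1} \to Y_t \to K_t$. This gives triangles
$$
K_t[-1] \overset{\xi}\longrightarrow Y'_{t-1} \to Y_{t-1} \to K_t,
\qquad
Y_{t-2} \to Y'_{t-1} \to Y'_t \to Y_{t-2}[1],
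$$
and the second one maps to the given triangle. Its cohomology is the
subsequence $\dots \to A_{t-1} \to K_{t-1} \to 0$ of $\epsilon$, which is
resolved by $Q' = \bigoplus_{i<t} Q_i$. By induction we may identify the second
triangle with a rotation of some $\Delta(D',G')$, whose terms we call $X'_r$.

Extend $D'$ and $G'$ to $Q_t$ by $D = d+\eta$ and $G = \gamma$, where
$\eta,\gamma: Q_t \to Q'$ are maps raising weights by $3$ and $2$. All
components of such maps have the types allowed in the statement. We have
$X_{t-2} = X'_{t-2}$ and $X_{t-1} = X'_{t-1} \oplus Q_t$, with
$$ \partial(0,v) = (\gamma v,\, -\eta v - dv) \qquad \text{on } Q_t. $$
The equations~\eqref{eq:cusp} hold on $Q_t$ if and only if $\partial^2$
vanishes on this summand. In other words, the solutions $(\gamma,\eta)$
correspond to the chain maps $Q_t[-1] \to X'_{t-1}$, and $X_{t-1}$ is the
mapping cone. Here $Q_t$ carries the differential $(-1)^td$.

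Choose a chain map representing $\xi$. We obtain an isomorphism
$Y_{t-1} \cong X_{t-1}$ compatible with the maps from $X'_{t-1}$ and to $K_t$.
The component $\gamma_0: Q_t \to Q_{t-1}$ of $\gamma$ commutes with $d$, and it
represents the class of the extension
$0 \to K_{t-1} \to H^0(X_{t-1}) \to K_t \to 0$, which is $\alpha_{t-1}$. Hence
$a - \gamma_0 = ds+sd$ for some $s: Q_t \to Q_{t-1}$ of degree zero. After
changing the chain map by the homotopy $v \mapsto \pm(sv,0)$, we have
$\gamma_0 = a$.

The morphisms $Y_{t-2} \to Y_{t-1}$ and $X_{t-2} \to X_{t-1}$ are now
isomorphic, because both are the composition of $X'_{t-2} \to X'_{t-1}$ with
the map to the cone. This isomorphism extends to the triangles. Each $K_i$ is
a subobject or a quotient of a cohomology object of $Y_{t-2}$ or $Y_{t-1}$, so
by construction the extension induces the identity on $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
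$(1) \implies (2)$. Suppose that $\epsilon \oplus \epsilon'$ comes from a
triangle, and resolve it by the sum of the given resolution and a resolution of
$\epsilon'$. The components of~\eqref{eq:cusp} of types $(3,3)$ and $(4,3)$ say
that the operators $h_1$ and $g_1$ from Proposition~\ref{prop:cusp}
satisfy~\eqref{eq:L}. Since $d$ and $a$ are block diagonal, the blocks of $h_1$
and $g_1$ belonging to $\epsilon$ satisfy~\eqref{eq:L} too.

\smallskip

$(2) \implies (1)$. Put $D = d+h$ and $G = a+g$, and consider the errors
$$ e_1 = D^2-G^3, \qquad e_2 = DG-GD. $$
By~\eqref{eq:L}, the components of $e_1$ have types $(3j,j+2)$ and those of
$e_2$ have types $(3j+1,j+2)$, in both cases with $j \ge 2$.

Let $\pi: Q \to \bar Q$ be the quotient by the terms in degrees $-1$ and $0$.
Then $D$ and $G$ descend to $\bar Q$. Since $e_1$ and $e_2$ raise degrees by at
least $4$, they factor through $\pi$. Regrade $\bar Q$ by giving the image of
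$Q_i^p$ the index $i-3$ and the degree $p+2$. Then $(\bar Q,-d,a)$ is a
resolution of an exact sequence $\epsilon'$, whose images are the second
syzygies of the $K_i$. On $Q \oplus \bar Q$ define
$$
\tilde D = \begin{pmatrix} D & -e_1 \\ \pi & -D \end{pmatrix},
\qquad
\tilde G = \begin{pmatrix} G & e_2 \\ 0 & G \end{pmatrix}.
$$
In the new grading $\pi$ has type $(3,2)$, while the components of $e_1$ and
$e_2$ have types $(3j,j+1)$ and $(3j+1,j+1)$ with $j \ge 1$. So $\tilde D$ and
$\tilde G$ have the form required in Proposition~\ref{prop:cusp} for
$\epsilon \oplus \epsilon'$. They satisfy~\eqref{eq:cusp}. In the upper right
entries this amounts to the identities
$$
De_2 + e_2D = e_1G - Ge_1, \qquad
e_1D - De_1 = G^2e_2 + Ge_2G + e_2G^2,
$$
whose sides equal $D^2G-GD^2$ and $DG^3-G^3D$, respectively. In the other
entries it is immediate. Hence $\epsilon \oplus \epsilon'$ comes from a
triangle.

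\smallskip

In particular, (2) does not depend on the resolution. If $n \le 7$, we may take
$Q_i = 0$ unless $1 \le i \le 6$. If the $K_i$ have projective dimension at
most $3$, we may take all $Q_i$ of length at most $3$. In both cases
$e_1 = e_2 = 0$ because of their types, and Proposition~\ref{prop:cusp} applies
to $\epsilon$ itself.
\end{proof}

% -----------------------------------------------------------------------------
\section{Sequences of length eight}

We now prove Theorem~\ref{thm:universal}. The first step is to translate
$\Sigma$ into a problem about a nilpotent operator. Below, $p$ stands for the
projections onto the quotients $E'' = E/E'$ and $L'' = L/L'$.

\begin{lem} \label{lem:encode}
From $\Sigma$ one can construct $k[x]$-modules $E' \subseteq E$ and
$L' \subseteq L$, a homomorphism $\lambda: E' \to L''$, an element $e_0 \in E$
and an integer $N \ge 1$ such that:
\begin{enumerate}
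\item $E'$, $E''$, $L'$ and $L''$ are free of finite rank over $k$, and $x^N$
annihilates $E$ and $L$.
\item $\Sigma$ has a solution in $k$ if and only if there are
$\phi \in \Hom_{k[x]}(E,L)$ and $\rho \in E$ with
\begin{equation} \label{eq:P} \tag{$\dag$}
p\phi|_{E'} = \lambda, \qquad p(\rho) = p(e_0), \qquad \phi(\rho) = 0.
\end{equation}
\end{enumerate}
The construction commutes with base change.
\end{lem}

\begin{proof}
By adding unknowns we may assume that the equations have degree at most two,
say in $\xi_1,\dots,\xi_\ell$. Put $\xi_0 = 1$ and write each equation as
$b(\xi,\xi) = 0$ with $b$ bilinear. Collect these forms and the forms
$\xi_0\eta_i - \xi_i\eta_0$ into one bilinear map
$B: k^{\ell+1} \times k^{\ell+1} \to k^q$. Then $\Sigma$ is solvable if and
only if $B(\xi,\eta) = 0$ has a solution with $\xi_0 = \eta_0 = 1$.

Let $V = k^{\ell+1} \oplus kf$, with basis $e_0,\dots,e_\ell,f$, and let
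$W = k^q \oplus k^{\ell+1}$. Put $c = \ell+3$, and let $(V_j,W_j)$, for
$1 \le j \le c$, be the following pairs of free submodules:
\begin{gather*}
(k^{\ell+1},\ k^q \oplus 0), \qquad (kf,\ 0 \oplus k^{\ell+1}), \\
\big(k(e_i+f),\ \{(B(\xi,e_i),\xi) \mid \xi \in k^{\ell+1}\}\big)
\quad (0 \le i \le \ell).
\end{gather*}
The linear maps $u: V \to W$ with $u(V_j) \subseteq W_j$ for all $j$ are
exactly the maps
$$
u_\xi(\eta + \mu f) = (B(\xi,\eta),\, \mu\xi), \qquad \xi \in k^{\ell+1}.
$$
Let $V' \subseteq V$ be spanned by $e_1,\dots,e_\ell,f$, and let
$W' \subseteq W$ be defined by $\xi_0 = 0$. Define $\lambda: V' \to W/W' = k$
by $\lambda(e_i) = 0$ and $\lambda(f) = 1$. Then $u_\xi$ induces $\lambda$ if
and only if $\xi_0 = 1$. In that case $u_\xi$ kills $\eta + \mu f$ if and only
if $\mu = 0$ and $B(\xi,\eta) = 0$. So $\Sigma$ is solvable if and only if some
$u_\xi$ induces $\lambda$ and kills an element of $e_0+V'$.

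Now put $\tilde V = V[x]/(x^{c+1})$ and
$$
E = \Big( \tilde V \oplus \bigoplus_{j=1}^c V_j[x]\,z_j \Big) \Big/
\big( x^{2j}vz_j - x^jv \mid 1 \le j \le c,\ v \in V_j \big).
$$
As a $k$-module, $E$ is the direct sum of $\tilde V$ and the modules
$x^iV_jz_j$ with $0 \le i < 2j$. Grade it by $\deg V = 0$, $\deg x = 1$ and
$\deg z_j = -j$. Define $\tilde W \subseteq L$ in the same way from $W$ and the
$W_j$. The part of $L$ of degree $-j$ is
$L_{-j} = \bigoplus_{i \ge j} x^{i-j}W_iz_i$, and therefore
\begin{equation} \label{eq:height}
x^{2j}L_{-j} \cap \tilde W = x^jW_j.
\end{equation}
Let $E' = V'[x]/(x^{c+1})$ and $L' = W'[x]/(x^{c+1})$, extend $\lambda$ to a
homomorphism $E' \to \tilde W/L' \subseteq L''$, and take $N = 2c+1$. Then (1)
holds.

Every $u_\xi$ extends to a homomorphism $E \to L$, so a solution of $\Sigma$
gives a solution of~\eqref{eq:P}. Conversely, let $(\phi,\rho)$
satisfy~\eqref{eq:P}. Then $\phi(E') \subseteq \tilde W$ and
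$\tilde V = E' + k[x]\rho$, whence $\phi(\tilde V) \subseteq \tilde W$. Let
$u: V \to W$ be the reduction modulo $x$ of this restriction of $\phi$. The
homogeneous component $\phi_0$ of $\phi$ of degree zero is $k[x]$-linear and
agrees with $u$ on $V$. For $v \in V_j$ we get
$$ x^ju(v) = \phi_0(x^jv) = x^{2j}\phi_0(vz_j), $$
so $u(v) \in W_j$ by~\eqref{eq:height}. Thus $u$ is some $u_\xi$.
By~\eqref{eq:P}, it induces $\lambda$ and kills the reduction of $\rho$, which
lies in $e_0+V'$. Hence $\Sigma$ is solvable.
\end{proof}

The second step is a necessary condition in terms of Postnikov invariants. For
a complex $Y$, write $B^\nu Y \subseteq C^\nu Y$ for its boundaries and cycles.
Let $\kappa_{\nu+1} \in \Ext^2(H^{\nu+1}Y,H^\nu Y)$ be the class of
$$
0 \to H^\nu Y \to Y^\nu/B^\nu Y \to C^{\nu+1}Y \to H^{\nu+1}Y \to 0.
$$

\begin{lem} \label{lem:postnikov}
Let $n=8$, and let $X \to Y \to Z \to X[1]$ be a triangle of complexes of
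modules whose cohomology is $\epsilon$, with $H^0X = A_1$. Then the classes
$\kappa_1 \in \Ext^2(A_5,A_2)$ and $\kappa_2 \in \Ext^2(A_8,A_5)$ of $Y$ have
the following properties:
\begin{enumerate}
\item The image of $\kappa_1$ in $\Ext^2(K_4,K_2)$ is $\pm\alpha_2\alpha_3$.
\item The image of $\kappa_2$ in $\Ext^2(K_7,K_5)$ is $\pm\alpha_5\alpha_6$.
\item $\kappa_1\kappa_2 = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent the triangle by a short exact sequence $0 \to X \to Y \to Z \to 0$ of
complexes, and let $J \subseteq Y^\nu$ be the preimage of $C^\nu Z$. There are
morphisms of two-term complexes
$$
[Y^\nu/B^\nu Y \to C^{\nu+1}Y] \longleftarrow
[J/B^\nu Y \to C^{\nu+1}X] \longrightarrow
[H^\nu Z \to H^{\nu+1}X].
$$
The middle complex has kernel $H^\nu Y$, and its cokernel is the image of
$H^{\nu+1}X \to H^{\nu+1}Y$. The left morphism is the identity on kernels and
the inclusion on cokernels. The right one is the projection on kernels and the
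identity on cokernels. Taking $\nu = 0,1$ gives (1) and (2).

Up to shifts and signs, $\kappa_2$ factors through the morphism
$\tau^{\le 1}Y \to H^1Y[-1]$, and $\kappa_1$ is the next morphism in the
truncation triangle. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $R = k[x,s_1,s_2,s_3]$ and take the data from Lemma~\ref{lem:encode}. For a
$k[x]$-module $U$ and $0 \le j \le 3$ put
$$ U_{(j)} = U \otimes_{k[x]} R/(s_1,\dots,s_j). $$
We identify $U$ with $U_{(3)}$. For $j \ge 1$, let $\theta_j$ be the class of
the exact sequence
$$
0 \to U_{(j-1)} \overset{s_j}\longrightarrow U_{(j-1)} \longrightarrow
U_{(j)} \to 0,
$$
which is natural in $U$. Let $P$ be the pull-back of
$L''_{(1)} \to L''_{(2)}$ along $\lambda: E'_{(2)} \to L''_{(2)}$, and put
$$
M = k[x]/(x^N), \qquad
P' = \big(k[x] \oplus E''\big) \big/ k[x]\,(x^N,p(e_0)).
$$
There are exact sequences
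$$
0 \to L''_{(1)} \overset{s_2}\longrightarrow P \longrightarrow E'_{(2)} \to 0,
\qquad
0 \to E'' \longrightarrow P' \longrightarrow M \to 0.
$$
By splicing we obtain the sequence $\epsilon_\Sigma$:
$$
0 \to L'_{(0)} \to L_{(0)} \xrightarrow{s_1p} L''_{(0)} \to P \to
E_{(2)} \xrightarrow{s_3p} E''_{(2)} \to P' \to M \to 0.
$$
Its images $K_1,\dots,K_7$ are $L'_{(0)}$, $L''_{(0)}$, $L''_{(1)}$,
$E'_{(2)}$, $E''_{(2)}$, $E''$ and $M$, and
$$
\alpha_2 = \theta_1, \qquad \alpha_3 = \theta_2\lambda, \qquad
\alpha_5 = \theta_3.
$$
The construction commutes with base change, so we may assume $k' = k$. We have
to show that $\epsilon_\Sigma$ comes from a triangle if and only
if~\eqref{eq:P} is solvable.

\smallskip

\emph{From a triangle to a solution.} Let $\kappa_1$ and $\kappa_2$ be as in
Lemma~\ref{lem:postnikov}. If an $R$-module $T$ is annihilated by $s_1$ and
$s_2$, then these elements act as zero on $\Ext^*_R(T,-)$, and
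$\Hom_R(T,U_{(0)}) = 0 = \Hom_R(T,U_{(1)})$. The long exact sequences for
$\theta_1$ and $\theta_2$ then show that composition with $\theta_1\theta_2$ is
an isomorphism
$$
\Hom_R(T,U_{(2)}) \overset{\sim}\longrightarrow \Ext^2_R(T,U_{(0)}).
$$
Hence $\kappa_1 = \theta_1\theta_2\Phi$ for a homomorphism
$\Phi: E_{(2)} \to L_{(2)}$. Since $\alpha_2\alpha_3 = \theta_1\theta_2\lambda$,
Lemma~\ref{lem:postnikov}(1) says that $p\Phi$ restricts to $\pm\lambda$ on
$E'_{(2)}$. Let $\phi: E \to L$ be the reduction of $\Phi$ modulo $s_3$. Then
$p\phi|_{E'} = \pm\lambda$.

The module $M$ is the quotient of $R$ by the regular sequence
$s_1,s_2,s_3,x^N$. So $\Ext^*_R(M,T)$ is the cohomology of the Koszul complex
$T \otimes \bigwedge(t_1,\dots,t_4)$, whose differential is multiplication by
$s_1t_1+s_2t_2+s_3t_3+x^Nt_4$. Suppose that $x^NU = 0$. We need two
observations.

First, composition with $\theta_j$ sends the class of a cocycle $z$ with
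coefficients in $U_{(j)}$ to the class of $\pm t_jz$. To see this, lift the
coefficients of $z$ to polynomials not involving $s_j$. The coboundary of this
lift is $s_jt_jz$.

Second, for a $2$-cocycle with coefficients in $U_{(2)}$, the coefficient of
$t_3t_4$, reduced modulo $s_3$, is an element of $U$ depending only on the
cohomology class.

Let $z$ represent $\kappa_2$, and let $\rho \in E$ be the element attached to
it by the second observation. The class $\alpha_6$ is represented by
$\pm p(e_0)t_4$, so $\alpha_5\alpha_6$ is represented by $\pm p(e_0)t_3t_4$.
Lemma~\ref{lem:postnikov}(2) gives $p(\rho) = \pm p(e_0)$. Finally,
$\kappa_1\kappa_2$ is represented by $\pm t_1t_2\Phi(z)$. Its class in
$$ \Ext^4_R(M,L_{(0)}) = L_{(0)}/(s_1,s_2,s_3,x^N)L_{(0)} = L $$
is $\pm\phi(\rho)$, and so $\phi(\rho) = 0$ by Lemma~\ref{lem:postnikov}(3).
Replacing $\phi$ and $\rho$ by their negatives where necessary, we obtain a
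solution of~\eqref{eq:P}.

\smallskip

\emph{From a solution to a triangle.} Let $(\phi,\rho)$ satisfy~\eqref{eq:P}.
Consider the $R/(s_1,s_2)$-module
$$ E^+ = \big(E_{(2)} \oplus k[x,s_3]\,w\big) \big/ (s_3w-\rho). $$
It contains $E_{(2)}$, which is the kernel of the epimorphism
$\chi: E^+ \to k[x]$ with $\chi(w) = 1$. Multiplication by $s_3$ on $E_{(2)}$
extends to $\mu: E^+ \to E_{(2)}$ with $\mu(w) = \rho$. Because
$\phi(\rho) = 0$, the map $\phi$ extends to $\phi^+: E^+ \to L_{(2)}$ with
$\phi^+(w) =0$. Let $Y^1$ be the pull-back of $L_{(1)} \to L_{(2)}$ along
$\phi^+$. Define complexes $Y$ and $Z$, starting in degree $0$, by
$$
Y: \ L_{(0)} \xrightarrow{\ l \,\mapsto\, (s_2l,0)\ } Y^1
\xrightarrow{\ (l,y) \,\mapsto\, x^N\chi(y)\ } k[x],
\qquad
Z: \ L''_{(0)} \overset{0}\longrightarrow E''_{(2)}.
$$
The formulas $F^0 = p$ and $F^1(l,y) = p\mu(y)$ define a chain map
$F: Y \to Z$. We have
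$$
H^0Y = s_1L_{(0)} \cong L_{(0)}, \qquad H^1Y \cong E_{(2)}, \qquad H^2Y = M,
$$
and under these identifications $F$ induces $s_1p$ and $s_3p$.

Let $X$ be the fibre of $F$, so that $X^\nu = Y^\nu \oplus Z^{\nu-1}$ with
differential $(y,z) \mapsto (dy,Fy)$. Then
$H^0X = s_1L'_{(0)} \cong L'_{(0)}$. Next, $H^2X$ is the quotient of
$k[x] \oplus E''_{(2)}$ by $s_3E''_{(2)}$ and $(x^N,p(\rho))$. This is $P'$,
since $p(\rho) = p(e_0)$.

Finally, the $1$-cycles of $X$ are the triples
$(l,y,z) \in L_{(1)} \oplus E'_{(2)} \oplus L''_{(0)}$ such that
$l \equiv \phi(y)$ modulo $s_2$. As $p\phi|_{E'} = \lambda$, the formula
$$ (l,y,z) \longmapsto (p(l) - s_2z,\ y) $$
defines a map from these cycles to $P$, and this map kills the boundaries.

Up to signs, we have now constructed a morphism from the cohomology sequence of
$X \to Y \to Z \to X[1]$ to $\epsilon_\Sigma$. It is bijective on every term
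except possibly $H^1X$, and by the five lemma it is bijective there as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using Gr\"obner bases one can compute kernels, annihilators and free
resolutions of length at most $m$ over $R$, and one can solve systems of linear
equations over $R$; see~\cite[Chapter~15]{E}. In particular, one can compute a
resolution $(Q,d,a)$ of $\epsilon$ in which the $Q_i$ consist of finitely
generated free modules and have length at most $m$.

(1) By Theorem~\ref{thm:linear}, we only have to decide whether~\eqref{eq:L} is
solvable. This is a finite linear system over $R$.

(2) Theorem~\ref{thm:universal} reduces Hilbert's tenth problem over $k$ to our
problem; for $n>8$ add zero terms. For the converse, note that operators
raising degrees by more than $4$ vanish. So \eqref{eq:cusp} consists
of~\eqref{eq:L} for $(h_1,g_1)$ and the two equations
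\begin{align*}
dh_2 + h_2d &= a^2g_1 + ag_1a + g_1a^2 - h_1^2, \\
dg_2 - g_2d + h_2a - ah_2 &= g_1h_1 - h_1g_1.
\end{align*}
The left-hand sides form an $R$-linear map in $(h_2,g_2)$, with values in the
pairs of operators of types $(6,4)$ and $(7,4)$. Its cokernel $\Gamma$ is an
extension of $\bigoplus_i \Ext^4_R(K_{i+6},K_i)$ by a quotient of
$\bigoplus_i \Ext^4_R(K_{i+7},K_i)$. These modules vanish at all non-maximal
primes, so they are finite dimensional over $k$. Hence the annihilator $I$ of
$\Gamma$ has finite codimension in $R$.

If \eqref{eq:L} has no solution, then $\epsilon$ does not come from a triangle.
Otherwise we can compute a parametrization
$(h_1,g_1) = y_0 + \sum_j r_jy_j$ of all solutions, with finitely many
parameters $r_j \in R$. The class in $\Gamma$ of the right-hand sides is a
polynomial in the $r_j$ with coefficients in $\Gamma$, so it depends only on
the $r_j$ modulo $I$. In bases of $R/I$ and $\Gamma$, its vanishing is a finite
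system of quadratic equations over $k$. By Proposition~\ref{prop:cusp}, this
system is solvable if and only if $\epsilon$ comes from a triangle.

(3) Denef~\cite{D1,D2} proved that, for any field $k$, no algorithm decides
whether a polynomial equation with coefficients in the subring of $k[t]$
generated by $t$ has a solution in $k[t]$. Such an equation is solvable in
$k[t]$ if and only if it is solvable in $k' = k[t,t_2,\dots,t_{m-4}]$. Apply
Theorem~\ref{thm:universal}, noting that $k'[x,s_1,s_2,s_3] \cong R$.
\end{proof}

% -----------------------------------------------------------------------------
\section{An example}

The example in~\cite{S} shows that Neeman's condition is insufficient in length
six. In length eight more is true: no condition which is inherited by direct
summands can characterize the sequences coming from triangles. This rules out
every criterion given by the vanishing of additive obstruction classes.

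\begin{expl}
Let $k = \Q$, let $\Sigma$ be the equation $\xi_1^2+1 = 0$, and consider the
sequence $\epsilon = \epsilon_\Sigma$ of modules over $\Q[x,s_1,s_2,s_3]$. We
claim that:
\begin{enumerate}
\item $\epsilon$ does not come from a triangle;
\item $\epsilon \oplus \epsilon$ comes from a triangle;
\item every piece $0 \to K_i \to A_{i+1} \to \dots \to A_j \to K_j \to 0$ of
length at most seven comes from a triangle.
\end{enumerate}
Indeed, $\Sigma$ has no rational solution, which gives (1). It has a solution
in $k' = \Q(\sqrt{-1})$, so $\epsilon \otimes_\Q k'$ comes from a triangle.
Restricting scalars, we get (2). By Theorem~\ref{thm:linear}, $\epsilon$
satisfies the linear conditions. These pass to its pieces, and (3) follows from
the same theorem.
\end{expl}

The same sequences also apply to the topological form of the Question.

\begin{cor} \label{cor:spectra}
Let $\pi = \Z^4$. No algorithm decides whether an exact sequence of eight
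finitely generated $\Z\pi$-modules is the sequence of homotopy groups of a
fibre sequence of spectra with an action of $\pi$.
\end{cor}

\begin{proof}
Identify $\Z\pi$ with the ring obtained from $\Z[x,s_1,s_2,s_3]$ by inverting
$1+x$ and the $1+s_j$. For a system $\Sigma$ over $\Z$, let $\epsilon$ be the
corresponding localization of $\epsilon_\Sigma$. By~\cite{M} it suffices to
show that $\epsilon$ is realized by spectra if and only if $\Sigma$ is solvable
in $\Z$. A solution gives a triangle in $\Der{\Z\pi}$, and hence a fibre
sequence of spectra.

Conversely, let $X \to Y \to Z$ be a fibre sequence realizing $\epsilon$. For
$\Z\pi$-modules $A$ and $B$, the first three integral homology groups of the
spectrum $HA$ are $A$, $0$ and $A/2$. This gives an exact sequence
$$
\Ext^2_{\Z\pi}(A,B) \longrightarrow [HA,\Sigma^2HB]_\pi \longrightarrow
\Hom_{\Z\pi}(A/2,B),
$$
where $\Sigma^2$ denotes the double suspension. The terms of $\epsilon$ are
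torsion-free, so the two Postnikov invariants of $Y$ between adjacent homotopy
groups come from classes $\kappa_1$ and $\kappa_2$ in $\Ext^2_{\Z\pi}$.

Extract $\phi: E \to L$ and $\rho \in E$ from these classes as in the proof of
Theorem~\ref{thm:universal}. That computation is unaffected by the
localization, since $x$ and the $s_j$ act nilpotently on $E$, $L$ and $M$.
After rationalization the fibre sequence becomes a triangle in $\Der{\Q\pi}$.
So by Lemma~\ref{lem:postnikov} the equations~\eqref{eq:P} hold, up to the
signs of $\phi$ and $\rho$, after tensoring with $\Q$. They are equations in
the torsion-free groups $\Hom(E',L'')$, $E''$ and $L$, so they hold integrally.
By Lemma~\ref{lem:encode}, $\Sigma$ has a solution in $\Z$.
\end{proof}

% =============================================================================
\begin{thebibliography}{99}

\bibitem{BKS}
D.~Benson, H.~Krause and S.~Schwede,
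\emph{Realizability of modules over Tate cohomology},
Trans. Amer. Math. Soc. \textbf{356} (2004), 3621--3668.

\bibitem{BK}
A.~I. Bondal and M.~M. Kapranov,
\emph{Enhanced triangulated categories},
Mat. Sb. \textbf{181} (1990), 669--683.

\bibitem{CKMVW}
M.~\v Cadek, M.~Kr\v c\'al, J.~Matou\v sek, L.~Vok\v r\'\i nek and U.~Wagner,
\emph{Extendability of continuous maps is undecidable},
Discrete Comput. Geom. \textbf{51} (2014), 24--66.

\bibitem{D1}
J.~Denef,
\emph{The Diophantine problem for polynomial rings and fields of rational
functions},
Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem{D2}
J.~Denef,
\emph{The Diophantine problem for polynomial rings of positive characteristic},
Logic Colloquium '78, North-Holland, 1979, 131--145.

\bibitem{DK}
T.~Dyckerhoff and M.~Kapranov,
\emph{Triangulated surfaces in triangulated categories},
J. Eur. Math. Soc. \textbf{20} (2018), 1473--1524.

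\bibitem{E}
D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{M}
Yu.~V. Matiyasevich,
\emph{Enumerable sets are Diophantine},
Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{N}
A.~Neeman,
\emph{Long exact sequences coming from triangles},
Proceedings of the 39th Symposium on Ring Theory and Representation Theory,
2007.

\bibitem{RS}
C.~M. Ringel and M.~Schmeier,
\emph{Submodule categories of wild representation type},
J. Pure Appl. Algebra \textbf{205} (2006), 412--422.

\bibitem{S}
J.~\v S\v tov\'\i\v cek,
\emph{A characterization of long exact sequences coming from the snake lemma},
arXiv:0906.1286.

\end{thebibliography}

\end{document}
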